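# The Tree Conjecture in Network Creation for Link Prices above $5n/4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the network creation game, $n$ players buy links at price $\alpha$ and pay the sum of their distances to all other players. The tree conjecture states that every Nash equilibrium is a tree when $\alpha>n$. The best published bound is $\alpha>2n$. I show that for $\alpha>5n/4$, any equilibrium with a cycle has a cycle of length at most ten. A published computation of Mamageishvili, Mihalák and Müller excludes such cycles, so every equilibrium is a tree for $\alpha>5n/4$. This settles their conjecture that equilibria with cycles require $\alpha\le 1.3n$.

## 1 Introduction

A link on a cycle is not needed for connectivity, so its owner keeps it only for the distance it saves. Once links are expensive enough, cycles should disappear. Finding the price at which they do is a long-standing problem about the game of Fabrikant et al. (2003). Equilibria with cycles exist at $\alpha=n-3$, and the tree conjecture asserts that none exist above $n$.

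The main result of this paper lowers the proved threshold from $2n$ to $5n/4$. Mamageishvili, Mihalák and Müller (2015) conjectured that $1.3n$ suffices, and verified this for equilibria whose shortest cycle has length at most ten. I treat all other lengths by a self-contained argument that needs no computation. The range $n<\alpha\le 5n/4$ remains open.

The proof compares every player with one whose distance sum is smallest. Seen from that player, some links have short detours, and I call these links *cheap*. An exact count shows that the network branches too little for each cheap link to have a branching of its own. Some owners of cheap links must therefore have degree two, or own a second link that is easy to replace. The equilibrium conditions limit how closely such owners can be packed. These limits force the count to balance at every vertex, and the balanced case leads to a contradiction.

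### 1.1 Related Literature

Albers et al. (2006) proved the tree property for $\alpha\ge 12n\lceil\log_2 n\rceil$. Linear thresholds followed:

| Threshold | Source |
|---|---|
| $273n$ | Mihalák and Schlegel (2013) |
| $65n$ | Mamageishvili et al. (2015) |
| $17n$ | Àlvarez and Messegué (2017) |
| $4n-13$ | Bilò and Lenzner (2018) |
| $3n-3$ | Dippel and Vetta (2022) |
| $2n$ | Dippel and Vetta (2024) |

Several of my tools come from this literature. Rooting a shortest-path tree at a player of least distance sum, and letting others trade their links for a link to the root, is standard there. The swap across a vertex of degree two appears in Mamageishvili et al. (2015). The closest work is Dippel and Vetta (2024), who bound the detours around tree edges and compare degrees with the number of non-tree edges. Proposition 1 and Lemma 1 are versions of their deviation bounds. The new ingredients are the exact count in Proposition 2, the longer swap behind Proposition 3, the fractional charging in Proposition 4, and the analysis of the balanced case.

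A related literature studies the price of anarchy. Tree equilibria cost less than five times the optimum (Fabrikant et al., 2003), so this bound now holds for all equilibria with $\alpha>5n/4$. Àlvarez and Messegué (2019) obtain a constant bound for $\alpha>(1+\varepsilon)n$ without excluding cycles. Alimi et al. (2026) show that no constant bound holds over all prices.

## 2 Equilibria with Expensive Links

### 2.1 The game

Each of $n$ players $y$ chooses a set $S_y$ of other players and buys an undirected edge to each of them. In the resulting graph $G$, player $y$ pays
$$\alpha|S_y|+\sum_u d_G(y,u).$$
A profile is an *equilibrium* if no player can lower this cost by changing $S_y$. An equilibrium graph is connected, and no edge is bought twice. I write $y\to z$ for an edge owned by $y$ and call it an *arc*. The *girth* of $G$ is the length of its shortest cycle.

**Theorem 1.** *If an equilibrium contains a cycle and has girth at least $11$, then $\alpha\le 5n/4$.*

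Short cycles are covered by the following result, the only external one that I use.

**Theorem 2** (Mamageishvili et al., 2015, Section 4 of the arXiv version). *If an equilibrium has girth $g\le10$, then $\alpha/n$ is at most $1$ for $g\le7$, at most $191/185$ for $g=8$, at most $13/12$ for $g=9$, and at most $1.2$ for $g=10$.*

These values were obtained by solving linear programs on a computer. The abstract of that paper reports only the rounded bound $1.3$. Combining the two theorems gives the main result.

**Theorem 3.** *For $\alpha>5n/4$, every equilibrium is a tree.*

The rest of the paper proves Theorem 1 by deriving a contradiction from the following assumption. All proofs are in the Appendix.

**Assumption 1.** $G$ is an equilibrium that contains a cycle and has girth at least $11$, and $\alpha=(1+\varepsilon)n$ with $\varepsilon>1/4$.

### 2.2 The core and its levels

Let $H$ be obtained from $G$ by repeatedly deleting vertices of degree one. Then $H$ is connected and has minimum degree at least two. For $u\in H$, let $w(u)>0$ be the fraction of players in the tree hanging at $u$, including $u$. The weights sum to one, and $w(A)$ denotes the weight of a set $A$.

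From now on, vertices, edges, degrees and distances $d$ refer to $H$. Put
$$D(y)=\sum_u w(u)\,d(y,u).$$
If $y$ changes only its edges within $H$, its cost divided by $n$ is, up to a constant, $D(y)$ plus $1+\varepsilon$ per edge owned.

Fix a *root* $r$ minimizing $D$. The *level* of $u$ is $\ell(u)=d(r,u)$, and *down* means away from $r$. A *parent* of $u$ is a neighbor at level $\ell(u)-1$, and $u$ is then its *child*. A *junction* is a vertex with at least two parents.

**Definition 1.** An edge is *tight* if it joins a vertex to its only parent, and *loose* otherwise. Let $L$ be the set of endpoints of loose edges, and let $R\subseteq L$ be the set of their owners. The vertices in $L\setminus R$ are *terminals*.

A loose edge either is *horizontal*, joining two vertices of the same level, or joins a junction to a parent. By the girth assumption, every vertex of $L$ has level at least $5$, and every junction has level at least $6$. For $v\in L$, put $\delta(v)=1$ if $v$ has a horizontal edge, and $\delta(v)=2$ otherwise.

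Fix a shortest-path tree rooted at $r$. In it, attach each junction to a parent that owns the connecting edge, whenever there is one.

The *cone* $C(p)$ is the set of vertices $u$ such that every shortest $r$–$u$ path contains $p$. If $p$ is the only parent of $v$, the *branch* $A(v)$ consists of the vertices of $C(p)$ whose tree path from $r$ contains $v$. Write $t(v)=w(A(v))$.

A junction $x\ne p$ in $C(p)$ is joined to $p$ by two distinct shortest paths. The girth assumption therefore gives
$$\ell(x)\ge \ell(p)+6. \tag{1}$$

**Definition 2.** A *descent* is a tight arc from a parent to its child. Every other arc is *free*. An arc is *cheap* if it is loose, or if it is tight and its lower endpoint lies in $L$. An arc is *small* if it is free or cheap. Put $\lambda(e)=0$ for a free arc $e$, and $\lambda(p\to v)=\delta(v)t(v)$ for a cheap descent.

### 2.3 Linking to the root

A player can sell small arcs, buy an edge to $r$, and use the routes of the root. The next proposition records that this is unprofitable.

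**Proposition 1.** *Let $y\neq r$, let $S$ be a set of small arcs owned by $y$, and let $X$ be a set of other vertices. Let $d'(u)$ be the distance from $y$ to $u$, possibly infinite, after deleting $S$ and joining $y$ to $X$. Put $\pi(u)=\delta(v)$ if $u\in A(v)$ for a descent $y\to v$ in $S$, and $\pi(u)=0$ otherwise. Then*
$$D(y)-D(r)+(1+\varepsilon)(|S|-|X|-1)+\sum_u w(u)\bigl(1+\ell(u)+\pi(u)-d'(u)\bigr)_+\le 1+\sum_{e\in S}\lambda(e).$$

The first consequence limits ownership.

**Lemma 1.** *Each vertex owns at most one free arc and at most two small arcs. If $p$ owns two small arcs $e,e'$, then*
$$\varepsilon\le\lambda(e)+\lambda(e')\le 2w(C(p)).$$

The second limits the weight near the owner of a free arc. Call $C(v)$ and $A(v)$ *blocks* with *top* $v$.

**Lemma 2.** *Let $z$ own a free arc $e$, and let $K_1,\dots,K_k$ be disjoint blocks with tops $v_1,\dots,v_k$. Suppose that all tops have level at least $\ell(z)$, or that $e$ is loose and all tops have level at least $\ell(z)-3$. If $H-e$ has a $z$–$v_i$ path of length $d_i$ for each $i$, then*
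$$\sum_i\bigl(\ell(v_i)+1-d_i\bigr)\,w(K_i)\le1 .$$

## 3 Counting Cheap Links

### 3.1 The shortage of branching

Let $\kappa(y)$ be the number of cheap arcs owned by $y$. It vanishes at levels less than $4$. Let $N$ be the number of vertices at level $4$, $m$ the number of junctions, and $\tau$ the number of terminals.

**Proposition 2.** $\displaystyle\sum_{\ell(y)\ge4}\bigl(\deg y-2-\kappa(y)\bigr)=-N-m-\tau.$

Two kinds of vertices can contribute a negative term.

**Definition 3.** A *fork* is a vertex that owns two small arcs. A *relay* is a vertex $b$ of degree two that owns a cheap arc $b\to a$ and is not a fork. The vertex $a$ is its *target*.

Each fork and each relay will receive one unit of compensation, paid by other vertices.

### 3.2 Relays

A relay $b$ with target $a$ is *dominant* if $\deg a\le3$, or if $b\to a$ is loose and $\deg a=4$. Otherwise it is *supported*. A *district* consists of a level-$4$ vertex and all its descendants in the tree.

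**Proposition 3.** *No two relays have the same target. A dominant relay is strictly heavier than every other vertex in its district. In particular, there are at most $N$ dominant relays.*

A supported relay can be paid by its target, which has large degree. A dominant relay can be paid by its district.

**Example 1.** Suppose $H$ is the directed cycle $u_0\to u_1\to\dots\to u_{10}\to u_0$ with $r=u_0$. The only loose arc is $u_5\to u_6$, and $u_6$ is a terminal. The cheap arcs are owned by $u_4,u_5,u_6$, so both sides of Proposition 2 equal $-3$. These three owners are dominant relays, but $N=2$. Hence Proposition 3 rules out this core for every choice of weights. $\Diamond$

### 3.3 Forks

A cheap descent $p\to v$ is *chargeable* unless $v\in R$ and $\delta(v)=1$. Free arcs are not chargeable.

Each fork divides a debt of one unit among its chargeable arcs, in proportion to $\lambda$. Let $\theta(v)$ be the share of the arc $p\to v$, and put $\theta(v)=0$ for all other vertices. Call $v$ *full* if $\theta(v)=1$.

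Suppose $\theta(v)>0$. If $v$ is a terminal, it keeps its share. Otherwise $v\in R$ has one parent and no horizontal edge, so it owns an arc down to a junction, and it passes its share to that junction. The *load* of a vertex is the total debt it ends up holding.

If the other small arc of the fork is a descent $p\to\bar v$, write $s(v)=t(\bar v)$. If that arc is free, write $s(v)=0$ and read $A(\bar v)$ as empty.

**Proposition 4.**

1. *Every fork has a chargeable arc, so the total load equals the number of forks.*
2. *A full vertex $v$ has no horizontal edge and satisfies $2t(v)+s(v)\ge\varepsilon$. Either $s(v)=0$ or $\bar v$ has a horizontal edge.*
3. *A junction in $R$ has load at most $1$. Equality holds only if its load comes from one full parent.*
4. *Every junction has load less than $3$.*

### 3.4 The balance

Write $[\cdot]$ for the indicator of a property of $y$. Let $\beta(y)=1$ if $y$ is the target of a supported relay, and $\beta(y)=0$ otherwise. For $\ell(y)\ge4$, define
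$$\sigma(y)=\deg y-2-\kappa(y)+[\text{fork}]+[\text{relay}],$$
$$\varphi(y)=\sigma(y)-\beta(y)+[\text{junction}]+[\text{terminal}]-\operatorname{load}(y).$$
All forks, relays and targets have level at least $4$. The transfers therefore cancel in the sum, and Propositions 2–4 give
$$\sum_{\ell(y)\ge4}\varphi(y)=\#\{\text{dominant relays}\}-N\le0. \tag{2}$$

**Proposition 5.** *Every $\varphi(y)$ is nonnegative, and hence zero. Moreover:*

- *(a) Every district contains a dominant relay.*
- *(b) Every terminal with one parent is full.*
- *(c) Every junction $x\in R$ has a full parent $v$ with $v\to x$.*
- *(d) Every terminal junction has exactly two parents, both full, and has no horizontal edge.*
- *(e) If the arc of a relay is a descent, its target has degree at most four.*

The proof of Theorem 1 shows that these properties are inconsistent. They place so much weight near the loose edges that Lemma 2 fails.

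## 4 Discussion

The constant $5/4$ comes mainly from the forks. Part 3 of Proposition 4 uses $4\varepsilon>1$ at a junction of level $6$, and the balanced case uses the same inequality several times. Propositions 2 and 3 need only $\varepsilon>0$ and the girth bound.

Further progress along these lines therefore requires a better treatment of players who own two small arcs. Going below $6n/5$ would also require new bounds for short cycles, since Theorem 2 stops there. I do not prove the tree conjecture for $n<\alpha\le5n/4$.

# Appendix

## A Proofs

### A.1 Proof of Proposition 1

First consider a cheap descent $y\to v$. I claim that some $r$–$v$ path of length at most $\ell(v)+\delta(v)$ avoids $y$.

If $v$ has a horizontal edge $vv^*$, follow a shortest path to $v^*$ and cross that edge. Otherwise $v$ has a junction child $x$ with another parent $v^*$. Follow a shortest path to $v^*$ and continue through $x$ to $v$. In both cases $y$ is not a parent of $v^*$, by the girth assumption, so the path avoids $y$.

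Now let $y$ sell $S$ and buy edges to $r$ and to $X$. Its new distance to each $u\neq y$ is at most $1+\ell(u)+\pi(u)$:

- If $u\notin C(y)$, a shortest $r$–$u$ path avoids $y$.
- If $u\in C(y)$, the tree path to $u$ leaves $y$ by a tight edge $yv$, and $u\in A(v)$. If this edge is kept, $y$ can still use it. If it is sold, use the detour to $v$ and then the tree path.

The new distance is also at most $d'(u)$. The equilibrium condition gives
$$D(y)+(1+\varepsilon)(|S|-|X|-1)\le\sum_u w(u)\min\{1+\ell(u)+\pi(u),\,d'(u)\}.$$
The result follows from $\min\{P,Q\}=P-(P-Q)_+$, together with $\sum_u w(u)\ell(u)=D(r)$ and $\sum_u w(u)\pi(u)=\sum_{e\in S}\lambda(e)$. ∎

### A.2 Proofs of Lemmas 1 and 2

**Lemma 1.** The root owns no small arc. For $p\ne r$, the triangle inequality gives
$$0\le D(p)-D(r)\le\ell(p)\bigl(1-2w(C(p))\bigr),$$
so $w(C(p))\le1/2$. For any set $S$ of small arcs owned by $p$, Proposition 1 with $X=\varnothing$ gives
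$$(1+\varepsilon)(|S|-1)\le1+\sum_{e\in S}\lambda(e)\le1+2w(C(p))\le2 .$$
This excludes two free arcs and three small arcs. The case $|S|=2$ is the last assertion. ∎

In particular, every junction has a parent that owns the connecting edge, so its tree edge is owned by its tree parent.

**Lemma 2.** The tree path from $v_i$ to any $u\in K_i$ stays in $K_i$. I claim that it avoids $e$.

If $e$ is tight, it points up from $z$, and its upper endpoint lies above all the tops. If $e$ is loose and lies on this path, its lower endpoint is a junction of level at most $\ell(z)+1$. That junction lies in $C(p)\setminus\{p\}$, where $p$ is $v_i$ or its parent. Since $\ell(p)\ge\ell(z)-4$, this contradicts (1).

Apply Proposition 1 with $S=\{e\}$ and $X=\varnothing$. On $K_i$ we have $d'(u)\le d_i+\ell(u)-\ell(v_i)$, which gives the result. ∎

### A.3 Proof of Proposition 2

Put $\mu=|E(H)|-|V(H)|+1$, so that $\sum_y(\deg y-2)=2\mu-2$. The vertices of level at most $3$ induce a tree, and exactly $N$ edges leave it. They contribute $N-2$ to the sum. The remaining vertices contribute $2\mu-N$.

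There are $|V(H)|-1-m$ tight edges, and hence $\mu+m$ loose edges. Their owners are distinct by Lemma 1, so $|L|=\mu+m+\tau$. Each of the $|L|-m$ non-junctions in $L$ is the lower endpoint of one cheap tight edge. Thus there are $2\mu+m+\tau$ cheap arcs. Subtracting gives the identity. ∎

### A.4 Proof of Proposition 3

Observe first that a vertex of degree two cannot own both a cheap upward arc and a descent. If the upward arc were loose, the vertex would have a second parent. If it were tight, the vertex would lie in $L$ and have a loose edge as well.

Consequently a relay does not own its second edge. That edge would have to be a descent, since the relay is not a fork, and the cheap arc would then point up. Every relay $b$ thus lies on a path $y\to b\to a$.

Write $j=\ell(b)$, $\Delta=\deg a$ and $e=(b\to a)$. Define
$$B=\{u\ne b:\ d(y,u)=d(a,u)+2\},\qquad Z=\{u\ne b:\ d(y,u)=d(a,u)+1\},$$
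$$Q=\sum_{u\ne b}w(u)\bigl(1+\ell(u)-d_{H-e}(b,u)\bigr)_+ .$$

**Lemma 3.** *The set $B$ contains every vertex reached from $b$ by a path of length at most four that starts with $e$. Every vertex of $B$ is strictly lighter than $b$. Furthermore,*
$$w(B)\le w(b),\qquad 2w(B)+w(Z)\le2w(a)+2(\Delta-1)w(b), \tag{3}$$
$$0<Q\le(2\Delta-1-j)\,w(b)+2w(a)+\lambda(e). \tag{4}$$

*Proof.* Every path of length at most five is a shortest path, by the girth assumption. This proves the first claim, and also $|B|\ge2$.

If $u\notin B\cup\{b\}$, no shortest $y$–$u$ path passes through $b$. Replacing $y\to b$ by another arc cannot increase the distance from $y$ to such a vertex.

Let $y$ replace $y\to b$ by $y\to a$. It gains one step on $B$ and loses one step on $b$. Hence $w(B)\le w(b)$. Since $|B|\ge2$, every vertex of $B$ is strictly lighter than $b$.

Next let $a'\ne b$ be a neighbor of $a$. Let $B_{a'}$ and $Z_{a'}$ be the parts of $B$ and $Z$ on which $d(a',u)=d(a,u)-1$. Let $y$ replace $y\to b$ by $y\to a'$. It gains two steps on $B_{a'}$ and one on $Z_{a'}$, and loses at most two on $b$. It loses nothing on $B$, since it still reaches $a$ in two steps. Thus
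$$2w(B_{a'})+w(Z_{a'})\le2w(b).$$
As $a'$ ranges over the $\Delta-1$ choices, these sets cover $(B\cup Z)\setminus\{a\}$. Summing proves (3).

The difference $d(b,u)-d(y,u)$ is $-1$ on $B\cup\{b\}$, zero on $Z$, and $1$ elsewhere. Therefore
$$D(b)-D(r)\ge D(b)-D(y)=1-2w(b)-2w(B)-w(Z).$$
Proposition 1 with $S=\{e\}$ and $X=\varnothing$ gives
$$D(b)-D(r)+(j+1)w(b)+Q\le1+\lambda(e).$$
Combining these with (3) gives the upper bound in (4). The term $u=y$ shows that $Q>0$. ∎

If two relays had the same target, each would be strictly lighter than the other by Lemma 3. This proves the first assertion of the proposition.

Now let $b$ be dominant, and let $u\ne b$ lie in its district. By Lemma 3 we may assume $u\notin B$. The tree path from $b$ to $u$ has length at most $(j-4)+(\ell(u)-4)$.

*Case 1: $e$ is loose or is a descent.* Then $y$ is the tree parent of $b$. If the tree path to $u$ used $e$, then $y,b,a,\dots,u$ would go down at every step, which would put $u$ in $B$. So it avoids $e$, and
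$$Q\ge(9-j)\,w(u). \tag{5}$$
This step does not use dominance.

If $e$ is loose, then $\Delta\le4$ and $\lambda(e)=0$. If $e$ is a descent, then $\Delta\le3$, and $A(a)\subseteq B$ gives $\lambda(e)\le2w(b)$. Since $w(a)<w(b)$, in both situations (4) yields $0<Q<(9-j)w(b)$. By (5), $w(u)<w(b)$.

*Case 2: $e$ is tight and points up.* Here $\Delta\le3$ and $\lambda(e)=0$, so $0<Q<(7-j)w(b)$. Since $u\notin B$,
$$d_{H-e}(b,u)\le1+d(y,u)\le1+d(b,u).$$
Hence $Q\ge(8-j)w(u)$, and again $w(u)<w(b)$. ∎

### A.5 Proof of Proposition 4

**Parts 1 and 2.** Two kinds of fork $p$ are impossible.

- Suppose $p$ owns a free arc and a descent $p\to v$ with $\delta(v)=1$. Lemma 1 gives $t(v)\ge\varepsilon$, whereas Lemma 2 at $p$ gives $5t(v)\le1$.
- Suppose $p$ owns descents to $v$ and $\bar v$ with $\delta(v)=\delta(\bar v)=1$ and $\bar v\in R$. Lemma 1 gives $t(v)+t(\bar v)\ge\varepsilon$, whereas Lemma 2 at $\bar v$ gives
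$$6t(\bar v)+4t(v)\le1. \tag{6}$$

Thus, if one small arc of a fork is not chargeable, the other is a descent $p\to v$ with $\delta(v)=2$, which is chargeable. This proves Part 1, and shows that full vertices have no horizontal edge.

Now let $\theta=\theta(v)>0$ and $\delta(v)=2$, and write $t=t(v)$ and $s=s(v)$. By Lemma 1, one of the following holds.

- (i) Both arcs are chargeable, $\theta<1$, $2t\ge\theta\varepsilon$, and $2s\ge(1-\theta)\varepsilon$.
- (ii) The other arc is free, $\theta=1$, $s=0$, and $2t\ge\varepsilon$.
- (iii) The other arc leads to $\bar v\in R$ with $\delta(\bar v)=1$, $\theta=1$, and $2t+s\ge\varepsilon$.

This proves Part 2. In case (iii), inequality (6) still applies. It gives $8t\ge6\varepsilon-1$, so $t>1/16$.

For the remaining parts, let $v_1,\dots,v_k$ be the parents that pass positive shares $\theta_i$ to a junction $x$. Let $p_i$ be the fork above $v_i$, and write $t_i=t(v_i)$ and $s_i=s(v_i)$. The $p_i$ are distinct because there are no $4$-cycles. Hence all the branches $A(v_i)$ and $A(\bar v_i)$ are disjoint.

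**Part 3.** In each of the three cases, $5t+3s\ge(3/2+\theta)\varepsilon$. If $x\in R$, Lemma 2 at $x$ gives
$$1\ge\sum_i(5t_i+3s_i)\ge\varepsilon\Bigl(\frac{3k}{2}+\sum_i\theta_i\Bigr).$$
For $k\ge2$ the load is at most $1/\varepsilon-3<1$. For $k\le1$ the claim is immediate.

**Part 4.** We may assume $k\ge3$. Let $\lambda_i$ be the value of $\lambda$ on the other small arc of $p_i$. Apply Proposition 1 at $p_i$, with $S$ its two small arcs and $X=\{x\}$.

Each $v_h$ is now within distance two of $p_i$, and each $\bar v_h$ with $h\ne i$ is within distance four. The term $2t_i$ arising from $\pi$ appears on both sides and cancels. We obtain
$$4\sum_h t_h+2\sum_{h\ne i}s_h\le1+\lambda_i .$$
Averaging over $i$ gives
$$\sum_h\Bigl(4t_h+\frac{2(k-1)s_h-\lambda_h}{k}\Bigr)\le1 .$$
The fraction is nonnegative, since $\lambda_h\le2s_h$. In cases (i) and (ii), the summand is therefore at least $2\theta_h\varepsilon>\theta_h/2$. In case (iii), $\lambda_h=s_h$, so the summand is at least $4t_h+s_h\ge\varepsilon+2t_h>3/8$. Every summand exceeds $\theta_h/3$, and so $\sum_h\theta_h<3$. ∎

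### A.6 Proof of Proposition 5

Lemma 1 gives $\kappa(y)-[\text{fork}]\le1$, so $\sigma(y)\ge\deg y-3$. A vertex of degree two owns at most one cheap arc, by Lemma 1 and the first observation in A.4. If it owns one, it is a fork or a relay. Thus $\sigma\ge0$ everywhere. Targets of supported relays have degree at least four, so $\sigma-\beta\ge0$ as well.

It follows that $\varphi\ge0$ at three kinds of vertices:

- those that are neither junctions nor terminals, which have no load;
- terminals with one parent, whose load is $\theta\le1$;
- junctions in $R$, by Proposition 4(3).

It remains to treat a terminal junction $x$. Let it have $k$ parents, and put $g=\deg x-k-\kappa(x)$. The cheap arcs of $x$ are descents, so $g\ge0$ and $x$ is not a relay. Therefore
$$\varphi(x)=k+g+[\text{fork}]-\beta(x)-\operatorname{load}(x).$$

Suppose $\beta(x)>g+[\text{fork}]$. Then $\beta(x)=1$, $g=0$ and $\kappa(x)\le1$. The supported relay must be a parent of $x$, so its arc is loose and $\deg x\ge5$. Hence $k\ge4$, and Proposition 4(4) gives $\varphi(x)>0$. In all other cases $\varphi(x)\ge k-\operatorname{load}(x)\ge0$.

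By (2), every $\varphi(y)$ is zero and there are exactly $N$ dominant relays. This gives (a), (b) and (c). The target in (e) has one parent, so $0=\varphi\ge\sigma-\beta\ge\deg-4$ there.

For (d), the equality $\varphi(x)=0$ requires $\operatorname{load}(x)=k$ and $\beta(x)=g+[\text{fork}]$. Since the load is less than $3$, we have $k=2$, and both parents are full.

If $x$ had a horizontal edge, then $g=\beta(x)=1$ and $x$ would not be a fork. So $\deg x\le4$, and all arcs into $x$ would be loose. Such a vertex cannot be the target of a supported relay, contradicting $\beta(x)=1$. ∎

### A.7 Proof of Theorem 1

Labels (a)–(e) refer to Proposition 5. By (b), (d) and Proposition 4(2), no terminal has a horizontal edge.

**Step 1. A terminal junction is not the only parent of a vertex $z\in R$.**

Otherwise let $v_1,v_2$ be the full parents of the junction. They are at distance two from $z$, and $\bar v_1,\bar v_2$ are at distance four. Lemma 2 at $z$ gives the contradiction
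$$1\ge\sum_{i=1}^2\bigl(4t(v_i)+2s(v_i)\bigr)\ge4\varepsilon>1.$$

**Step 2. Every vertex has level at most $7$.**

By (c) and (d), each junction has a full parent $v\in R$. With $\ell=\ell(v)$, Lemma 2 at $v$ gives
$$1\ge(\ell+1)t(v)+(\ell-1)s(v)\ge\frac{\ell+1}{2}\,\varepsilon>\frac{\ell+1}{8}.$$
So $\ell\le6$, and junctions have level at most $7$.

Suppose the largest level is $h\ge8$. Each vertex at level $h$ has one parent and no child, so it has a horizontal edge and lies in $R$. By Lemma 1, its parent owns the edge between them. This edge is a cheap descent that is not chargeable.

Let $p$ be such a parent. All edges to its children are of this kind, so $p$ is not a fork, by Proposition 4(1). It therefore has one child and owns no free arc.

By Step 1, $p$ is not a terminal junction. It is not a terminal with one parent either, since its loose edge would have to lead to a junction at level $h$. Hence $p\notin L$, and $p$ is a relay.

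Take a horizontal edge $vv'$ at level $h$, with parents $p$ and $p'$. Lemma 3 applied to the path $p,v,v',p'$ in both directions gives $w(p')<w(p)<w(p')$, a contradiction.

**Step 3. If the arc $e=(b\to a)$ of a relay is a descent, then $w(C(b))>1/10$.**

Use the notation of A.4, and write $t=t(a)$. Then $w(C(b))=w(b)+t$ and $w(a)\le t$. Step 2 gives $j\le6$.

Let $b$ sell $e$ and buy nothing. Its distance rises by at most one on $Z$, and does not rise outside $B\cup Z$.

For $u\in B$, the old distance is $1+d(a,u)\ge\ell(u)-j$. The new distance is at most $j+\ell(u)+\pi(u)$, by going up to $r$ and using the paths of A.1. The equilibrium condition and (3) now give
$$\frac54<w(Z)+2j\,w(B)+2t\le(2\Delta+2j-4)\,w(b)+4t. \tag{7}$$

I claim that the right side is at most $12(w(b)+t)$. By (e), there are three cases.

- If $\Delta\le3$ and $j\le5$, the claim is immediate.
- If $\Delta\le3$ and $j=6$, then (4) gives $w(b)<4t$. Hence $14w(b)+4t\le12(w(b)+t)$.
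- If $\Delta=4$, then $b$ is supported. By (a), its district contains a dominant relay $u\neq b$. Since $w(u)>w(b)$, we have $u\notin B$. Then (4) and (5) give $(9-j)w(b)<(7-j)w(b)+4t$, so $w(b)<2t$. Hence $16w(b)+4t\le12(w(b)+t)$.

By (7), $w(C(b))>5/48>1/10$.

**Step 4. Suppose horizontal edges exist, and let $j\ge5$ be the least level containing one. Then every $z\in R$ at level $j$ has a parent that is the top of a block $K_z$ with $w(K_z)>1/10$. If $z$ is a junction, one can take $w(K_z)>1/8$.**

A full vertex $v$ at level $j-1$ has $s(v)=0$, by Proposition 4(2) and the choice of $j$. So $t(v)\ge\varepsilon/2>1/8$. By (c), this settles the case where $z$ is a junction.

Now let $p$ be the only parent of $z$. If $p$ is a terminal, it has one parent by Step 1, so it is full and $K_z=A(p)$ works. Assume that $p$ is not a terminal. I show that $K_z=C(p)$ works.

If $C(p)$ contains a fork, it contains the cone of that fork, and Lemma 1 gives $w(C(p))\ge\varepsilon/2$. So assume it contains no fork.

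By Lemma 1, $p$ owns the cheap descent $p\to z$. Let $q$ be a vertex of largest level in $C(p)$ that owns a cheap descent. If $\deg q=2$, then $q$ is a relay, and Step 3 applies to $C(q)\subseteq C(p)$. It remains to exclude $\deg q\ge3$.

Since $q$ is not a fork, $q\notin R$. If $q$ were a terminal, then $q\neq p$, and $q$ would have one parent by (1) and Step 2. By (b), that parent would be a fork in $C(p)$. Hence $q\notin L$.

If $\deg q\ge3$, then $q$ has a second child. Go down from $q$ through this child until first reaching a vertex $v^*\in L$. This is possible because every vertex outside $L$ has a child. All edges traversed are tight, so the path stays in $C(p)$.

The parent $q^*$ of $v^*$ owns the last edge. This follows from Lemma 1 if $v^*\in R$, and from (b) otherwise. So $q^*\to v^*$ is a cheap descent. If $q^*=q$, then $q$ is a fork. If $q^*\ne q$, then $q^*$ has larger level than $q$. Both are contradictions.

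**Step 5. There are no horizontal edges.**

Otherwise let $v\to x$ be a horizontal arc at the level $j$ of Step 4. Since terminals have no horizontal edges, $x\in R$. In each application of Lemma 2 below, the parents at level $j-1$ are distinct by the girth assumption, so the blocks are disjoint.

If $x$ is a junction, then $j\ge6$, and Lemma 2 at $x$ gives
$$1\ge(j-1)w(K_x)+(j-2)w(K_v)>\frac58+\frac4{10}>1 .$$
So $x$ has one parent, and its loose arc is horizontal or points down.

Suppose it points down to a junction $z$. The vertex $x$ has a horizontal edge, so it is not full. By (d), $z\in R$, and by (c), $z$ has a full parent $v^*$. Lemma 2 at $z$ gives
$$1\ge j\,t(v^*)+(j-2)s(v^*)+(j-2)w(K_x)+(j-3)w(K_v)>\frac52\varepsilon+\frac5{10}>1 .$$

Thus every horizontal arc at level $j$ is followed by another. Take a horizontal path $v_0\to v_1\to v_2\to v_3$. Lemma 2 at $v_3$ gives the contradiction
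$$1\ge\sum_{i=0}^3(j-4+i)\,w(K_{v_i})>\frac{1+2+3+4}{10}=1.$$

**Step 6. The final contradiction.**

By Step 5 and Proposition 4(2), every full vertex $v$ has $s(v)=0$ and $t(v)>1/8$. In particular, its parent owns a free arc.

Suppose a junction $x$ had two full parents $v,v'$, and let $p$ be the parent of $v$. Lemma 2 at $p$, along the path $p,v,x,v'$, would give $1\ge5t(v)+3t(v')>1$. So no junction has two full parents. By (d), there are no terminal junctions.

There are no other terminals either. A terminal $v'$ with one parent is full, and receives a loose arc from a junction child $x\in R$. By (c), $x$ has a full parent $v$ with $v\to x$. Then $v\ne v'$, and $x$ has two full parents.

Hence $L=R$. This set is nonempty because $H$ has a cycle, so following loose arcs leads to a directed cycle. Let $u$ be a vertex of least level on it, with $x\to u\to x'$. Then $x$ and $x'$ are distinct junctions in $R$, both children of $u$.

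By (c), they have full parents $v\to x$ and $v'\to x'$. These are distinct, since a vertex owns at most one loose arc. Lemma 2 at $x'$, along the edge $x'v'$ and the path $x',u,x,v$, gives
$$1\ge5t(v')+3t(v)>1 .$$
Assumption 1 is therefore impossible, which proves Theorem 1. ∎
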